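\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\uf}{\mathrm{uf}}

\title[Homological stability for non-minimal groupoids]{Homological stability for topological full groups of non-minimal groupoids}
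\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li proved that the topological full group of a minimal Cantor groupoid with comparison has the homology of an infinite loop space. A single finite orbit makes this conclusion false. We determine what happens for an arbitrary orbit structure, assuming a weak form of comparison. Enlarging a compact open set $U$ does not change $H_d$ of its full group, provided that each orbit which gains points already had $2d+O(1)$ points in $U$. The slope is optimal. We then identify $H_d$ of the full group with the homology of a homotopy pullback, built from Li's infinite loop space and the full group of the small orbits. This applies to all subshifts over groups of polynomial growth, and to wobbling groups. For example, the group of permutations of $\Z^n$ with bounded displacement has the mod $p$ homology of $QS^n$.
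\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be an ample groupoid with compact unit space $X$, and let $F(\G)$ denote its topological full group, the group of compact open bisections with source and range $X$. More generally, every compact open set $U\subseteq X\times\N$ has a full group $F(U)$ (see Section~\ref{SS:Objects}). For $U\subseteq Y$, extension by the identity gives a stabilization map
\begin{equation}\label{Eqn:Stab}
F(U)\longrightarrow F(Y).
\end{equation}
If $\G$ is the trivial groupoid, these are the inclusions between symmetric groups, whose effect on homology has been known since 1960:

\begin{theorem}[Nakaoka \cite{Nak60}]\label{Thm:Nakaoka}
The map $H_d(\Sigma_n)\to H_d(\Sigma_{n+1})$ is an isomorphism for $n>2d$.
\end{theorem}

When all orbits are infinite and dense, no range is needed. Szymik and Wahl \cite{SW19} discovered this for the Higman--Thompson groups. Li then attached a connective spectrum $\K(\G)$ to every ample groupoid, and proved:

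\begin{theorem}[Li {\cite[Theorems B and F]{Li25}}]\label{Thm:Li}
Assume that $\G$ is minimal and has comparison, and that $X$ has no isolated points. Then \eqref{Eqn:Stab} is a homology isomorphism for all nonempty compact open $U\subseteq Y\subseteq X$, and
$H_*(F(\G))\cong H_*(\Omega^\infty_0\K(\G))$.
\end{theorem}

\subsection{Statement of main results}

Many groupoids lie between these two extremes. The full shift has periodic orbits of every length as well as infinite minimal subsets. The coarse groupoid of $\Z^n$ has no finite orbits, but is far from minimal. For such groupoids the results of \cite{Li25} describe only the amplified group $\operatorname{colim}_n F(X\times\{1,\dots,n\})$. We solve the problem of describing the homology of $F(\G)$ itself, with no assumption on the orbits.

Li points out that his hypotheses cannot simply be dropped. Indeed, the canonical map from $BF(\G)$ to a component of $\Omega^\infty\K(\G)$ is \emph{never} a homology isomorphism if $\G$ has a finite orbit (Proposition~\ref{Prop:Fail}). We show that, in the presence of comparison, finite orbits are the only obstruction, and that their effect can be described exactly.

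Write $V\preceq U$ if a compact open bisection carries $V$ into $U$, and write $aV$ for the disjoint union of $a$ copies of $V$. For an integer $c\geq1$, we say that $\G$ has \emph{$c$-comparison} if
\[
aV\preceq bU\ \text{ and }\ a>cb\quad\Longrightarrow\quad V\preceq U
\]
for all compact open $U,V\subseteq X\times\N$ and all integers $a,b\geq1$. For $c=1$ this is almost unperforation of the type semigroup, the usual form of comparison for non-minimal groupoids. We set
\[
\kappa=c(c+1).
\]

\begin{thmx}[Homological Stability, Section~\ref{SS:Stab}]\label{MT:Stab}
Let $\G$ have $c$-comparison and let $U\subseteq Y$ be compact open subsets of $X\times\N$. Suppose that every orbit which meets $Y\setminus U$ has at least $N$ points in $U$. Then
\[
H_d(F(U))\longrightarrow H_d(F(Y))
\]
is surjective if $N\geq 2d+\kappa+2$, and is an isomorphism if $N\geq 2d+\kappa+3$.
\end{thmx}

For $c=1$ the isomorphism range is $N\geq 2d+5$. The slope cannot be improved, since it is already optimal for the symmetric groups.

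Theorem~\ref{MT:Stab} says that in a fixed degree only the small orbits are unstable. Let $Z\subseteq X$ be closed and invariant, and let $\G_Z$ be the restriction of $\G$ to $Z$. Restriction gives a homotopy commutative square
\begin{equation}\label{Eqn:Square}
\begin{tikzcd}
BF(\G)\arrow{r}\arrow{d}&\Omega^\infty\K(\G)\arrow{d}\\
BF(\G_Z)\arrow{r}&\Omega^\infty\K(\G_Z),
\end{tikzcd}
\end{equation}
with a preferred homotopy. Let $P_Z$ be the component of the homotopy pullback which receives $BF(\G)$.

\begin{thmx}[Separation of Small Orbits, Section~\ref{SS:Separation}]\label{MT:Square}
Let $\G$ have $c$-comparison, and let $Z$ be a closed invariant set containing all orbits with fewer than $2d+\kappa+3$ points. Then $BF(\G)\to P_Z$ induces an isomorphism on $H_i$ for $i\leq d$.

In particular, $BF(\G)$ maps to a component of $\Omega^\infty\K(\G)$ by a homology isomorphism if and only if $\G$ has no finite orbits.
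\end{thmx}

The union of the orbits with fewer than $2d+\kappa+3$ points is closed, so it can serve as $Z$. For a subshift it is a finite set, and the bottom row of \eqref{Eqn:Square} is explicit (Corollary~\ref{Cor:Subshift}).

Our main application is to the \emph{wobbling group} $W(E)$ of a metric space $E$, which consists of the permutations $g$ of $E$ with $\sup_x d(x,gx)<\infty$. Let $H^{\uf}_*(E)$ denote uniformly finite homology with integer coefficients \cite{BW92}.

\begin{thmx}[Homology of Wobbling Groups, Section~\ref{SS:Wobble}]\label{MT:Wobble}
Let $E$ be the vertex set of an infinite connected graph of bounded degree.
\begin{enumerate}
\item The homology of $W(E)$ depends only on the quasi-isometry type of $E$.
\item The abelianization of $W(E)$ is $H_1^{\uf}(E)$, and $H_*(W(E);\Q)$ is the free graded-commutative algebra on $\bigoplus_{k\geq1}H_k^{\uf}(E)\otimes\Q$.
\item If $\Gamma$ is the fundamental group of a closed aspherical $n$-manifold, $n\geq1$, then there is a homology isomorphism
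\[
BW(\Gamma)\longrightarrow QS^n\times\prod_{k=1}^{n-1}K(H_k^{\uf}(\Gamma),k),
\]
and $H_*(W(\Gamma);\F_p)\cong H_*(QS^n;\F_p)$ for every prime $p$.
\end{enumerate}
\end{thmx}

\begin{remark}
Besides Theorem~\ref{Thm:Li}, the closest earlier result is its counterpart for scissors automorphism groups, due to Kupers, Lemann, Malkiewich, Miller and Sroka \cite{KLMMS}. There too the homology is independent of the nonempty object, so no stable range appears. Like \cite{SW19,Li25,KLMMS}, we use a complex of embeddings of the kind studied in \cite{RWW17}. We do not treat groupoids without comparison or twisted coefficients, and we have not optimized the additive constant.
\end{remark}

\subsection{Motivation}

\subsubsection{Periodic points}
The full group of a subshift acts on each periodic orbit, and so maps to infinitely many wreath products. These maps carry unstable homology. Theorem~\ref{MT:Square} shows that in each degree finitely many of them account for all of the instability.

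\subsubsection{Coarse geometry}
Whyte \cite{Why99} showed that $H_0^{\uf}$ decides when a quasi-isometry is close to a bijection. Wobbling groups, studied for instance in \cite{JS15}, measure the non-uniqueness of such a bijection. Theorem~\ref{MT:Wobble} gives the higher groups $H_k^{\uf}$ a corresponding meaning.

\subsection{Overview of key ideas}

\subsubsection{One stabilization map for each small open set}
No single object generates all the stabilization maps. We stabilize by every sufficiently small compact open set $V$, and each of these maps has its own stable range. The range is governed by a real number $\rho_V(U)$, which counts the copies of $V$ in $U$.

\subsubsection{General position}
In the minimal case either there is an invariant measure or all nonempty sets are paradoxical, and Li treats these cases separately. In general the two behaviors occur together, and finite orbits may accumulate on both. The danger is that a few copies of $V$ may use up an entire orbit of $U$. We observe that this happens only on infinite orbits, where a very thin set can be held in reserve. The resulting Lemma~\ref{Lem:GenPos} handles all cases at once.

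\subsubsection{Partial group completion}
To prove Theorem~\ref{MT:Square} we invert only the stabilization maps supported away from $Z$. By Theorem~\ref{MT:Stab} this does not change the homology in a range, and it turns \eqref{Eqn:Square} into a homotopy pullback.

\subsection{Outline}
Section~\ref{Sec:Groupoids} treats comparison and recalls Li's spectrum. In Section~\ref{Sec:Complexes} we show that the complexes of embeddings are highly connected. Theorems~\ref{MT:Stab} and~\ref{MT:Square} are proved in Section~\ref{Sec:Stab}. Section~\ref{Sec:Apps} contains the applications.

\subsection{Conventions}
An ample groupoid is an \'etale groupoid whose unit space is locally compact, Hausdorff and totally disconnected. The groupoid itself need not be Hausdorff, effective or second countable. Compactness of $X$ is used only when $F(\G)$ appears. Homology has integer coefficients unless stated otherwise, and $(-1)$-connected means nonempty.

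\section{Ample groupoids and comparison}\label{Sec:Groupoids}

We fix notation in Section~\ref{SS:Objects} and introduce the function $\rho_V$ in Section~\ref{SS:Size}. Examples of groupoids with comparison are given in Section~\ref{SS:Comparison}, and Section~\ref{SS:K} recalls the spectrum $\K(\G)$.

\subsection{Objects and embeddings}\label{SS:Objects}

Let $\mathcal R=\N\times\N$ be the full equivalence relation on $\N$. An \emph{object} is a compact open subset of the unit space $X\times\N$ of $\G\times\mathcal R$. We identify $X$ with $X\times\{1\}$. An \emph{embedding} $x\colon V\to U$ is a compact open bisection of $\G\times\mathcal R$ with source $V$ and range contained in $U$. It is an \emph{isomorphism} if its range is $U$. The isomorphisms $U\to U$ form the group $F(U)$.

We write $U+V$ for the disjoint union, obtained by placing $U$ and $V$ in different layers. The relation $\preceq$ is transitive and compatible with $+$. If $\sigma$ is an embedding or a finite set of embeddings, then $U\setminus\sigma$ denotes the complement in $U$ of their ranges.

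For an orbit $O$ of $\G$, we also refer to $O\times\N$ as an orbit, and we let $|U|_O$ be the number of its points in $U$. This number is additive in $U$ and monotone under $\preceq$.

\begin{lemma}\label{Lem:Local}
If the orbit of $v\in V$ has at least $N$ points in $U$, then $v$ has a compact open neighborhood $V'\subseteq V$ with $NV'\preceq U$.
\end{lemma}

\begin{proof}
Choose arrows from $v$ to $N$ distinct points of $U$, and extend them to compact open bisections. Shrink these until they have a common source in $V$ and disjoint ranges in $U$.
\end{proof}

We call $U$ \emph{$V$-full} if every orbit meeting $V$ meets $U$. By Lemma~\ref{Lem:Local} and compactness, this holds if and only if $V\preceq mU$ for some $m$.

\subsection{Relative size}\label{SS:Size}

\begin{definition}
For objects $V\neq\emptyset$ and $U$, let
\[
\rho_V(U)=\sup\{a/b : a\geq0,\ b\geq1,\ aV\preceq bU\}\in[0,\infty].
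\]
\end{definition}

The function $\rho_V$ is monotone, and $\rho_V(U+V)\geq\rho_V(U)+1$. Moreover, $\rho_V(U)>0$ exactly when $U$ is $V$-full. Removing one copy of $V$ can make $\rho_V$ drop from $\infty$ to $0$. The next lemma, proved by a standard iteration in the type semigroup, shows that loss of fullness is the only way for it to drop by more than expected.

\begin{lemma}\label{Lem:Remove}
Let $\sigma$ be a set of at most $r$ embeddings with source $V$, whose ranges may overlap. If $U\setminus\sigma$ is $V$-full, then $\rho_V(U\setminus\sigma)\geq\rho_V(U)-r$.
\end{lemma}

\begin{proof}
Put $D=U\setminus\sigma$, so that $U\preceq D+rV$ and $V\preceq mD$ for some $m$. Suppose $aV\preceq bU$ with $a>br$. Then $(a-br)V+brV\preceq bD+brV$. Applying this $j$ times gives
\[
j(a-br)V\preceq jbD+brV\preceq(jb+brm)D .
\]
Letting $j\to\infty$, we find $\rho_V(D)\geq a/b-r$.
\end{proof}

\subsection{Comparison}\label{SS:Comparison}

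If $\G$ has $c$-comparison and $n\geq1$, then
\begin{equation}\label{Eqn:Comp}
\rho_V(U)>cn\quad\Longrightarrow\quad nV\preceq U .
\end{equation}
Indeed, if $aV\preceq bU$ with $a>cnb$, then $a(nV)\preceq(nb)U$.

\begin{example}
For second countable, Hausdorff, minimal groupoids, $1$-comparison is equivalent to dynamical comparison \cite{ABBL23}. A groupoid in which $2U\preceq U$ for every object $U$ also has $1$-comparison, whether or not it is minimal. Coarse groupoids are treated in Lemma~\ref{Lem:Coarse}.
\end{example}

The following greedy argument adapts an idea of Naryshkin \cite{Nar22}. The action need not be free or minimal.

\begin{proposition}\label{Prop:Poly}
Let $\Gamma$ be a finitely generated group whose balls of radius $R$ have $O(R^D)$ elements, with $D$ an integer. For every action of $\Gamma$ on $X$, the groupoid $\Gamma\ltimes X$ has $(3^D+1)$-comparison.
\end{proposition}

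\begin{proof}
Let $c=3^D+1$, and suppose that $aV\preceq bU$ with $a>cb$ and $U,V\subseteq X\times\{1,\dots,n\}$. Measure distances in the Schreier graphs of the orbits, ignoring the $\N$-coordinate. By compactness the given embedding moves points by at most some $r\geq1$. Put $R_j=3^jr$.

We match points of $V$ to points of $U$ in stages $j=0,\dots,J$. At stage $j$, run through the finitely many triples $(\gamma,i,i')$ with $|\gamma|\leq R_j$ and $i,i'\leq n$. For each triple, match every unmatched $(x,i)\in V$ to $(\gamma x,i')$, provided the latter lies in $U$ and is unmatched. The result is a compact open bisection.

Suppose that $v\in V$ is never matched, and let $u_j$ be the number of points of $U$ within distance $R_j$ of $v$. Then $u_0\geq1$. After stage $j$ all of these $u_j$ points are matched, and their partners lie within $2R_j$ of $v$. The given embedding sends $a$ copies of these partners to points of $bU$ within $2R_j+r\leq R_{j+1}$ of $v$. Hence $au_j\leq bu_{j+1}$, and so $u_J\geq c^J$. But $u_J=O(3^{DJ})$, uniformly in $v$. So for large $J$ every point of $V$ is matched.
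\end{proof}

\subsection{The $K$-theory spectrum}\label{SS:K}

Objects and isomorphisms form a symmetric monoidal groupoid $\mathfrak B(\G)$ under $+$. Its classifying space $M(\G)$ is an $E_\infty$-monoid, whose components are the spaces $BF(U)$. Let $\K(\G)$ be the associated connective spectrum. Then $K(\G)=\Omega^\infty\K(\G)$ is the group completion of $M(\G)$. We use the following result only in Section~\ref{Sec:Apps}.

\begin{theorem}[Li {\cite[Theorem A]{Li25}}]\label{Thm:LiA}
For every ample groupoid $\G$, the homology of the spectrum $\K(\G)$ is isomorphic to the groupoid homology $H_*(\G)$.
\end{theorem}

\section{Complexes of embeddings}\label{Sec:Complexes}

Throughout this section, $\G$ has $c$-comparison and $V$ is a fixed nonempty object. We prove the general position lemma in Section~\ref{SS:GenPos}, and deduce the connectivity of our complexes in Section~\ref{SS:Conn}.

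\subsection{General position}\label{SS:GenPos}

We start with a version of the marker lemma of topological dynamics.

\begin{lemma}\label{Lem:Thin}
Let $A\subseteq V$ be closed, and let $B$ be an object such that every orbit meeting $A$ has infinitely many points in $B$. For each $h\geq1$ there is an object $T\subseteq B$ which meets every orbit meeting $A$, and which satisfies $hT\preceq B\setminus T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Local}, we can cover $A$ by disjoint compact open sets $V_1,\dots,V_s$ such that each $V_j$ has embeddings $e_{j,0},\dots,e_{j,h}\colon V_j\to B$ with disjoint ranges. Define compact open sets $V'_j\subseteq V_j$ inductively: a point $v$ lies in $V'_j$ if none of the points $e_{j,l}(v)$ lies in $\bigcup_{i<j}\bigcup_{l'}e_{i,l'}(V'_i)$.

The sets $T_l=\bigcup_j e_{j,l}(V_j')$, for $0\leq l\leq h$, are pairwise disjoint and isomorphic. Every point of $V_j$ shares an orbit with a point of $V'_1\cup\dots\cup V'_j$. So we may take $T=T_0$.
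\end{proof}

In the next lemma it is essential that the bound does not depend on $m$.

\begin{lemma}[General Position]\label{Lem:GenPos}
Let $U,C_1,\dots,C_m$ be objects on each of which $\rho_V>\kappa$. Then there is an embedding $x\colon V\to U$ such that $C_i\setminus x$ is $V$-full for every $i$.
\end{lemma}

\begin{proof}
By \eqref{Eqn:Comp} there is an object $D_0\subseteq U$ isomorphic to $(c+1)V$. Choose $h$ with $(c+1)\bigl(\frac h{h+1}\bigr)^m>c$. We construct objects $D_0\supseteq D_1\supseteq\dots\supseteq D_m$ such that
\[
C_i\setminus D_i\ \text{ is $V$-full}\qquad\text{and}\qquad \rho_V(D_i)\geq\tfrac h{h+1}\,\rho_V(D_{i-1}).
\]
Then $\rho_V(D_m)>c$, so there is an embedding $x\colon V\to D_m$, and it has the required property.

Given $D_{i-1}$, let $A$ be the set of points of $V$ whose orbit misses $C_i\setminus D_{i-1}$. It is closed. If an orbit $O$ meets $A$, then
\[
|C_i|_O=|C_i\cap D_{i-1}|_O\leq(c+1)|V|_O .
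\]
Since $\rho_V(C_i)>\kappa\geq c+1$, we also have $a|V|_O\leq b|C_i|_O$ for some $a>(c+1)b$. As $|V|_O\geq1$, these inequalities force $|V|_O$ and $|C_i\cap D_{i-1}|_O$ to be infinite.

Apply Lemma~\ref{Lem:Thin} with $B=C_i\cap D_{i-1}$, and put $D_i=D_{i-1}\setminus T$. The object $C_i\setminus D_i$ contains both $T$ and $C_i\setminus D_{i-1}$, so it is $V$-full. Finally, $hT\preceq D_i$ gives $hD_{i-1}\preceq(h+1)D_i$, which implies the bound on $\rho_V(D_i)$.
\end{proof}

\subsection{Connectivity}\label{SS:Conn}

The induction requires us to protect several objects at once.

\begin{definition}
Let $U$ be an object and $\cC$ a finite set of objects. The simplices of the simplicial complex $S(U,\cC)$ are the nonempty finite sets $\sigma$ of embeddings $V\to U$, with pairwise disjoint ranges, such that $C\setminus\sigma$ is $V$-full for all $C\in\cC$. We write $S(U)=S(U,\{U\})$.
\end{definition}

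\begin{proposition}\label{Prop:Conn}
Let $k\geq-1$. If $U\in\cC$ and $\rho_V(C)>\kappa+2k+2$ for all $C\in\cC$, then $S(U,\cC)$ is $k$-connected.
\end{proposition}

\begin{proof}
We use a link argument as in \cite[Section 2]{HV17}, by induction on $k$. The case $k=-1$ is Lemma~\ref{Lem:GenPos}. Let $k\geq0$, and let $f\colon S^j\to S(U,\cC)$ be a map with $j\leq k$. We may assume that $f$ lands in a finite subcomplex $L$ of dimension at most $k$.

Let $C\in\cC$, and let $\sigma$ be a simplex of $L$ or the empty set. Lemma~\ref{Lem:Remove} gives $\rho_V(C\setminus\sigma)>\kappa$. By Lemma~\ref{Lem:GenPos}, there is a single embedding $x\colon V\to U$ such that all of the objects $(C\setminus\sigma)\setminus x$ are $V$-full. In particular $x$ is a vertex of $S(U,\cC)$. Put
\[
\cC'=\{C\setminus x: C\in\cC\},\qquad S'=S(U,\cC'),\qquad S''=S(U\setminus x,\cC').
\]
Then $L\subseteq S'\subseteq S(U,\cC)$, and $S''$ lies in the link of $x$ in $S(U,\cC)$. It therefore suffices to show that the pair $(S',S'')$ is $k$-connected.

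Call a simplex of $S'$ \emph{bad} if the range of each of its vertices meets the range of $x$. For a bad $i$-simplex $\beta$, the simplices of $S''$ which lie in the link of $\beta$ in $S'$ form the complex
\[
G_\beta=S\bigl((U\setminus x)\setminus\beta,\ \{C'\setminus\beta : C'\in\cC'\}\bigr).
\]
Each object $C'\setminus\beta$ is $V$-full, and is obtained from a member of $\cC$ by removing $i+2$ copies of $V$. By Lemma~\ref{Lem:Remove},
\[
\rho_V(C'\setminus\beta)>\kappa+2k-i\geq\kappa+2(k-i-1)+2 .
\]
So for $i\leq k$, the complex $G_\beta$ is $(k-i-1)$-connected by induction. Hence the join $\partial\beta*G_\beta$ is $(k-1)$-connected. For $i>k$ this is automatic.

Now $S'$ is obtained from $S''$ by attaching the contractible complexes $\beta*G_\beta$ along $\partial\beta*G_\beta$, in order of increasing $\dim\beta$. Thus $(S',S'')$ is $k$-connected.
\end{proof}

Let $W_\bullet(Y)$ be the semisimplicial set whose $p$-simplices are the $p$-simplices of $S(Y)$ together with an ordering of their vertices. The group $F(Y)$ acts on it by composition, and the stabilizer of $\sigma\in W_p(Y)$ is $F(Y\setminus\sigma)$.

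\begin{corollary}\label{Cor:W}
\begin{enumerate}
\item If $\rho_V(Y)>\kappa+2k+2$, then $W_\bullet(Y)$ is $k$-connected.
\item If $\rho_V(Y)>\kappa+p+2$, then $W_p(Y)$ is nonempty and $F(Y)$ acts transitively on it.
\end{enumerate}
\end{corollary}

\begin{proof}
The link of a $q$-simplex $\sigma$ of $S(Y)$ is $S(Y\setminus\sigma)$, and $\rho_V(Y\setminus\sigma)\geq\rho_V(Y)-q-1$.

(1) By Proposition~\ref{Prop:Conn}, the complex $S(Y)$ is $k$-connected and the link of each $q$-simplex is $(k-q-1)$-connected. For any simplicial complex with these two properties, the semisimplicial set of ordered simplices is $k$-connected \cite[Proposition 2.14]{RWW17}.

(2) Let $\sigma$ be a simplex with at most $p$ vertices, possibly empty. Then $S(Y\setminus\sigma)$ is nonempty and connected. Two adjacent vertices $x,y$ of this complex are exchanged by the element of $F(Y\setminus\sigma)$ obtained by extending $yx^{-1}\cup xy^{-1}$ by the identity. So $F(Y\setminus\sigma)$ acts transitively on its vertices. The claim follows by induction on the number of vertices.
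\end{proof}

\section{Homological stability}\label{Sec:Stab}

Section~\ref{SS:Stab} proves Theorem~\ref{MT:Stab}. In Section~\ref{SS:Fail} we show that finite orbits always cause instability, and in Section~\ref{SS:Separation} we isolate this instability and prove Theorem~\ref{MT:Square}.

\subsection{The stable range}\label{SS:Stab}

We first stabilize by a single object, using Quillen's spectral sequence argument.

\begin{proposition}\label{Prop:Single}
Let $\G$ have $c$-comparison and let $V\neq\emptyset$. The map $H_d(F(U))\to H_d(F(U+V))$ is surjective if $\rho_V(U)>2d+\kappa+1$, and bijective if $\rho_V(U)>2d+\kappa+2$.
\end{proposition}

\begin{proof}
We argue by induction on $d$, for all $U$ simultaneously. The case $d=0$ is trivial. Let $d\geq1$ and $e\in\{0,1\}$, and suppose that $\rho_V(U)>2d+\kappa+1+e$. Put $Y=U+V$. By Corollary~\ref{Cor:W}, $W_\bullet(Y)$ is $d$-connected, and $F(Y)$ acts transitively on the nonempty set $W_p(Y)$ for $p\leq d+1+e$.

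The inclusion $x_0\colon V\to Y$ is a vertex. Extend it to a simplex $(x_0,\dots,x_{d+1+e})$, and put $Y_p=Y\setminus\{x_0,\dots,x_p\}$. Then $Y_0=U$, and Lemma~\ref{Lem:Remove} gives
\begin{equation}\label{Eqn:Yp}
\rho_V(Y_p)>2d+\kappa+1+e-p .
\end{equation}

Let $W_{-1}(Y)$ be a point. The augmented chain complex of $W_\bullet(Y)$ gives a spectral sequence
\[
E^1_{p,q}=H_q(F(Y);\Z W_p(Y)),\qquad p\geq-1,
\]
with $E^\infty_{p,q}=0$ for $p+q\leq d$. By Shapiro's lemma, $E^1_{p,q}=H_q(F(Y_p))$ for $0\leq p\leq d+1+e$. The augmentation $\epsilon_p\colon E^1_{p,q}\to H_q(F(Y))$ is then induced by the inclusion $Y_p\subseteq Y$, and so is a composite of $p+1$ stabilizations by $V$. All face maps commute with the augmentations. Hence $\epsilon_{p-1}d^1$ equals $\epsilon_p$ for $p$ even, and vanishes for $p$ odd.

Let $q<d$. By \eqref{Eqn:Yp} and the inductive hypothesis, $\epsilon_p$ is bijective for $p\leq d-q+e$ and surjective for $p=d-q+e+1$. It follows that
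\[
E^2_{p,q}=0\qquad\text{for } q<d \text{ and } p+q\leq d+e .
\]
So no differential $d^r$ with $r\geq2$ can hit $E_{-1,d}$. Therefore $E^2_{-1,d}=0$, which says that $\epsilon_0\colon H_d(F(U))\to H_d(F(Y))$ is surjective.

If $e=1$, the same reasoning gives $E^2_{0,d}=0$. Thus the kernel of $\epsilon_0$ is the image of $d^1\colon E^1_{1,d}\to E^1_{0,d}$. The two face maps $W_1(Y)\to W_0(Y)$ differ by the involution of $W_1(Y)$ which reverses edges. On $W_1(Y)=F(Y)/F(Y_1)$, this involution is right multiplication by the element exchanging $x_0$ and $x_1$. That element centralizes $F(Y_1)$, so it acts trivially on $H_d(F(Y_1))$. Hence this $d^1$ vanishes, and $\epsilon_0$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:Stab}]
By Lemma~\ref{Lem:Local} and compactness, $Y\setminus U$ has a partition into nonempty objects $V_1,\dots,V_s$ with $NV_i\preceq U$. Then $\rho_{V_i}(U\cup V_1\cup\dots\cup V_{i-1})\geq N$. Apply Proposition~\ref{Prop:Single} to $V_1,\dots,V_s$ in turn.
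\end{proof}

\subsection{Instability in the presence of a finite orbit}\label{SS:Fail}

\begin{proposition}\label{Prop:Fail}
If $\G$ has a finite orbit, then the map from $BF(\G)$ to its component of $K(\G)$ is not a homology isomorphism.
\end{proposition}

\begin{proof}
Let $O$ be an orbit with $k$ points, and let $p>k$ be a prime. Sending $U$ to the complex vector space with basis $U\cap(O\times\N)$ is a symmetric monoidal functor, and so defines a map $K(\G)\to\Z\times BU$. Consider the pullback to $K(\G)$ of the mod $p$ Chern class $c_{p-1}$.

The subgroup $\Z/p\leq F(pX)$ which permutes the copies of $X$ acts through $k$ copies of its regular representation. The total Chern class of this representation is $(1-t^{p-1})^k$, where $t$ generates $H^2(\Z/p;\F_p)$. So $c_{p-1}$ is nonzero on the component of $pX$ and, by translation, on the component of $X$. Its restriction to $BF(\G)$ vanishes, because it is pulled back from $B\Sigma_k$ and $p>k$.
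\end{proof}

\subsection{Separating the small orbits}\label{SS:Separation}

Let $Z\subseteq X$ be closed and invariant, and let $\cH$ be the restriction of $\G$ to $X\setminus Z$. Inclusion and restriction give symmetric monoidal functors
\[
\mathfrak B(\cH)\longrightarrow\mathfrak B(\G)\xrightarrow{\ r\ }\mathfrak B(\G_Z),
\]
whose composite is constant at the empty object. Below, $\otimes$ denotes the two-sided bar construction, which is the pushout of $E_\infty$-monoids. The next proposition needs no comparison. It is an unstable form of the localization sequence for such spectra (compare \cite{Zak17}).

\begin{proposition}\label{Prop:Quotient}
The map $M(\G)\otimes_{M(\cH)}*\to M(\G_Z)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the category of objects of $\G$ and those embeddings $A\to B$ whose range has complement disjoint from $Z\times\N$. The groupoid $\mathfrak B(\G)\times\mathfrak B(\cH)^p$ is equivalent to the groupoid of chains $A_0\to\dots\to A_p$ in $\mathcal Q$, compatibly with the simplicial structure. So the bar construction is $B\mathcal Q$, and our map is induced by $r\colon\mathcal Q\to\mathfrak B(\G_Z)$.

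By Quillen's Theorem A \cite{Qui73}, it suffices to show that for each object $D$ of $\G_Z$, the category of pairs $(A,\alpha\colon D\cong r(A))$ is cofiltered. It is nonempty, since $D$ is the intersection of $Z\times\N$ with an object of $\G$.

Given two pairs $(A,\alpha)$ and $(A',\alpha')$, consider the bisection $\beta=\alpha'\alpha^{-1}$. Cover it by finitely many compact open bisections from subsets of $A$ to subsets of $A'$, whose restrictions to $Z$ lie in $\beta$. Shrink these to make their sources disjoint, and then their ranges. They still cover $\beta$, so their union is an embedding $A_0\to A'$ extending $\beta$, where $r(A)\subseteq A_0\subseteq A$. Thus $(A_0,\alpha)$ maps to both pairs.

Finally, two parallel morphisms out of $(A,\alpha)$ agree over $r(A)$. Bisections are open, so the two morphisms agree on a compact open neighborhood $A_0$ of $r(A)$ in $A$. The inclusion of $A_0$ equalizes them.
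\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:Square}]
Put $L=M(\G)\otimes_{M(\cH)}K(\cH)$. The grouplike monoid $K(\cH)$ acts on $L$ and on $K(\G)$, and the natural map $L\to K(\G)$ is equivariant. By Proposition~\ref{Prop:Quotient}, the homotopy quotient of $L$ is $M(\G_Z)$. Group completion preserves pushouts, so the homotopy quotient of $K(\G)$ is $K(\G_Z)$. Consequently
\begin{equation}\label{Eqn:Cofiber}
\K(\cH)\longrightarrow\K(\G)\longrightarrow\K(\G_Z)
\end{equation}
is a cofiber sequence, and
\[
\begin{tikzcd}
L\arrow{r}\arrow{d}&K(\G)\arrow{d}\\
M(\G_Z)\arrow{r}&K(\G_Z)
\end{tikzcd}
\]
is a map of principal $K(\cH)$-fibrations, hence a homotopy pullback. Since $BF(\G_Z)$ is a component of $M(\G_Z)$, this identifies $P_Z$ with the component of $L$ containing the object $X$.

Let $\pi=\pi_0M(\cH)$. The group completion theorem \cite{MS76} gives $H_*(K(\cH))=H_*(M(\cH))[\pi^{-1}]$. This is flat over $H_*(M(\cH))$, so the K\"unneth spectral sequence gives $H_*(L)=H_*(M(\G))[\pi^{-1}]$. The localization is a filtered colimit over the translation category of $\pi$. Taking the summand belonging to the component of $X$, we obtain
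\[
H_i(P_Z)\cong\operatorname*{colim}_{[V]\in\pi}H_i(F(X+V)).
\]
Every orbit meeting an object $V$ of $\cH$ lies outside $Z$, and so has at least $2d+\kappa+3$ points in $X$. By Theorem~\ref{MT:Stab}, all maps in this system are isomorphisms for $i\leq d$. This proves the first statement. The second follows by taking $Z=\emptyset$ and using Proposition~\ref{Prop:Fail}.
\end{proof}

\section{Applications}\label{Sec:Apps}

We apply our results first to subshifts, where finite orbits are plentiful, and then to wobbling groups, where there are none.

\subsection{Subshifts}

\begin{corollary}\label{Cor:Subshift}
Let $X$ be a subshift with finite alphabet over a finitely generated group $\Gamma$ of polynomial growth, and let $\G=\Gamma\ltimes X$. Fix $d$, and let $c$ be as in Proposition~\ref{Prop:Poly}. There are finitely many orbits with fewer than $2d+\kappa+3$ points. If they have sizes $n_1,\dots,n_s$ and stabilizers $\Gamma_1,\dots,\Gamma_s$, then in degrees at most $d$ the group $F(\G)$ has the homology of a component of the homotopy pullback of
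\[
\prod_{i=1}^sB(\Gamma_i\wr\Sigma_{n_i})\longrightarrow\prod_{i=1}^sQ(B\Gamma_{i+})\longleftarrow\Omega^\infty\K(\G).
\]
\end{corollary}

\begin{proof}
The group $\Gamma$ has finitely many subgroups of each finite index, and each of them fixes finitely many configurations. So the union $Z$ of these orbits is finite. We have $F(\G_Z)=\prod_i\Gamma_i\wr\Sigma_{n_i}$, and $\K(\G_Z)\simeq\bigvee_i\Sigma^\infty B\Gamma_{i+}$ by the Barratt--Priddy--Quillen--Segal theorem \cite{Seg74}. Now apply Theorem~\ref{MT:Square}.
\end{proof}

\begin{example}
The topological full group of the full shift over $\Z$, on at least two letters, has the rational homology of a circle.

To see this, fix $d$ and let $Z\neq\emptyset$ be as above. The homology of $\G$ is $H_*(\Z;C(X,\Z))$, and that of $\cH$ is $H_*(\Z;C_c(X\setminus Z,\Z))$. Both vanish above degree one. Since there is a dense orbit, $H_1(\G)=\Z$ and $H_1(\cH)=0$. By Theorem~\ref{Thm:LiA}, the components of $K(\cH)$ are rationally acyclic. Hence $P_Z$ has the rational homology of the image $G_0$ of $\pi_1P_Z$ in $F(\G_Z)=\prod_i\Z\wr\Sigma_{n_i}$.

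The group $G_0$ is the preimage of
\[
I=\operatorname{im}\bigl(\pi_1\K(\G)\to\pi_1\K(\G_Z)\bigr)\subseteq(\Z\oplus\Z/2)^s.
\]
By \eqref{Eqn:Cofiber}, $I$ has rank one. It contains the torsion subgroup $\eta\cdot\pi_0\K(\G_Z)$, because $\pi_0\K(\G)\to\pi_0\K(\G_Z)$ is onto. The map $F(\G_Z)\to\Z^s$ records the total translation on each orbit. It is surjective, and its kernel is a product of affine Weyl groups, which are rationally acyclic. So $G_0$ is an extension of $\Z$ by a rationally acyclic group, as required.
\end{example}

\subsection{Wobbling groups}\label{SS:Wobble}

Let $E$ be as in Theorem~\ref{MT:Wobble}. The coarse groupoid $\G(E)$ of Skandalis, Tu and Yu \cite{STY02} is an ample groupoid with unit space $\beta E$. Its compact open bisections are the closures of the partial bijections of $E$ with bounded displacement. Thus objects correspond to subsets of the sets $E\times\{1,\dots,n\}$, embeddings correspond to injections with bounded displacement, and $F(\G(E))=W(E)$.

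B\"onicke, Dell'Aiera, Gabe and Willett \cite[Theorem G]{BDGW23} proved that $H_*(\G(E))\cong H_*^{\uf}(E)$. Writing $\K=\K(\G(E))$, Theorem~\ref{Thm:LiA} therefore gives
\begin{equation}\label{Eqn:UF}
H_*(\K)\cong H_*^{\uf}(E).
\end{equation}

\begin{lemma}\label{Lem:Coarse}
The groupoid $\G(E)$ has $1$-comparison and no finite orbits.
\end{lemma}

\begin{proof}
We use Hall's marriage theorem, as in \cite{Why99}. Suppose that $aV\preceq bU$ with $a>b$, by an injection of displacement at most $R$. Every finite set $D\subseteq V$ then has at least $|D|$ points of $U$ within distance $R$. Hall's theorem for locally finite graphs gives an injection $V\to U$ of displacement at most $R$.

For each $N$, every ball of radius $N$ in $E$ has at least $N$ points. Since the degree is bounded, $E$ has a finite partition into sets $V$ whose points are at distance more than $2N$ from one another. Each of these satisfies $NV\preceq E$, and their closures cover $\beta E$. So every orbit has at least $N$ points.
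\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT:Wobble}]
(1) Let $f\colon E\to E'$ be a quasi-isometry, and let $A\subseteq E$ be a maximal $R$-separated set, with $R$ so large that $f$ is injective on $A$. Then $W(A)\cong W(f(A))$. Since $A$ is coarsely dense, $E\preceq mA$ for some $m$. So the closure of $A$ contains infinitely many points of every orbit. By Theorem~\ref{MT:Stab}, $W(A)\to W(E)$ is a homology isomorphism. The same holds for $W(f(A))\to W(E')$.

(2) By Theorem~\ref{MT:Square} and Lemma~\ref{Lem:Coarse}, there is a homology isomorphism $BW(E)\to\Omega_0^\infty\K$. The rational statement follows from \eqref{Eqn:UF} and the Milnor--Moore theorem. The abelianization of $W(E)$ is $\pi_1\K$, and the Atiyah--Hirzebruch spectral sequence gives an exact sequence
\[
H_0^{\uf}(E)\otimes\Z/2\longrightarrow\pi_1\K\longrightarrow H_1^{\uf}(E)\longrightarrow0 .
\]
We claim that the first term vanishes. Let $u\colon E\to\Z$ be bounded. Over any finite subset of $E$, the function $u$ is the boundary modulo $2$ of a sum of edge paths leaving that subset. By compactness, there is a $\{0,1\}$-valued chain $z$ on the edges with $\partial z\equiv u$ modulo $2$ everywhere. Then $u-\partial z$ is twice a bounded function, which proves the claim.

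(3) Let $\ell^\infty$ be the $\Gamma$-module of bounded functions $\Gamma\to\Z$. It is isomorphic to its twist by the orientation character. By \cite[Proposition A.10]{DL} and Poincar\'e duality,
\[
H_k^{\uf}(\Gamma)\cong H_k(\Gamma;\ell^\infty)\cong H^{n-k}(\Gamma;\ell^\infty).
\]
This is $\Z$ for $k=n$, and zero for $k>n$. For every prime $p$, the module $\ell^\infty/p=\F_p^\Gamma$ is coinduced. Its cohomology is therefore $\F_p$ in degree zero, and $H^0(\Gamma;\ell^\infty)$ maps onto it. So $p$ acts invertibly on $H^j(\Gamma;\ell^\infty)$ for $j\geq1$. Hence $A_k=H_k^{\uf}(\Gamma)$ is a rational vector space for $k<n$.

By \eqref{Eqn:UF}, there is a map $\K\to\mathbb E=\bigvee_{k<n}\Sigma^kHA_k$ which is an isomorphism on homology in degrees below $n$. Rational Eilenberg--MacLane spectra are Moore spectra, so the fiber of this map is bounded below and has the homology of the sphere spectrum $\mathbb S^n$. It is therefore $\mathbb S^n$. The connecting map $\mathbb E\to\mathbb S^{n+1}$ is null, because $\mathbb E$ has a cell structure of dimension at most $n$. Thus $\K\simeq\mathbb S^n\vee\mathbb E$, and
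\[
\Omega_0^\infty\K\simeq QS^n\times\prod_{k=1}^{n-1}K(A_k,k).
\]
The Eilenberg--MacLane factors are rational, so their reduced mod $p$ homology vanishes.
\end{proof}

\begin{example}
The group $W(\Z)$ has the integral homology of $QS^1$. For every $n\geq1$, the group $W(\Z^n)$ has the mod $p$ homology of $QS^n$. The groups $H_k(\Z^n;\ell^\infty)$, which supply the remaining rational homology, are computed in \cite{FA26}.
\end{example}

\end{document}
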